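\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\hook}{\lrcorner\,}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Complete Ricci-flat metrics and solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a complete Ricci-flat manifold with an isometric cohomogeneity one action of a solvable Lie group is flat, with no restriction on dimension or holonomy. For complete six-manifolds with an integrable $\SU(3)$-structure we obtain two further results. Any cohomogeneity one group of automorphisms is compact, unless the universal cover splits off a line. Any nilpotent group of automorphisms is abelian, whatever its cohomogeneity. The latter conclusion also holds for polar actions on complete Ricci-flat manifolds of any dimension.
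\end{abstract}

This paper is concerned with the non-compact symmetry groups that a complete Ricci-flat metric can have.

The starting point is a theorem of Conti \cite[Theorem 25]{Conti}: if a five-dimensional nilpotent group acts with cohomogeneity one on a six-manifold, preserving an integrable $\SU(3)$-structure, then there are no singular orbits. If the metric is complete, it is therefore flat. His proof rests on a classification of the integral lines of the hypo flow. Belgun, Cort\'es, Freibert and Goertsches \cite[Theorem 5.2]{BCFG} found a conceptual proof, valid for proper actions of five-dimensional split-solvable groups. They also treated parallel $\mathrm{G}_2$- and $\mathrm{Spin}(7)$-structures, for certain classes of split-solvable groups. Without special holonomy, Cort\'es and Saha \cite{CortesSaha} proved incompleteness for a class of Ricci-flat four-manifolds with Heisenberg symmetry. Cocompact actions are governed by the splitting theorem \cite{CheegerGromoll}; see \cite[Theorem 9.2]{BohmLafuente}.

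The strategy of \cite{Conti,BCFG} is to exclude singular orbits and then apply the splitting theorem. We begin by carrying out the first step for all split-solvable groups and all three types of structure (Proposition~\ref{prop:singular}). This strategy cannot go much further, because singular orbits do occur if the group is only solvable, or if it only preserves the metric.

Our main result, Theorem~\ref{thm:main}, allows singular orbits. It states that \emph{a complete Ricci-flat manifold of cohomogeneity one under a solvable group is flat}. The proof compares two estimates on the Killing fields in a suitable ideal. By the Bochner formula, they are unbounded unless they are parallel. By volume comparison and a curvature estimate on the orbits, they are bounded along a divergent sequence of points.

Thus the holonomy hypothesis in Conti's flatness result is unnecessary. If it is retained, either of the other two hypotheses can be removed. For an arbitrary group of cohomogeneity one, we show that \emph{the group is compact unless the universal cover splits off a line} (Theorem~\ref{thm:compact}). For arbitrary cohomogeneity, we show that \emph{a nilpotent group of automorphisms is abelian} (Theorem~\ref{thm:abelian}). Finally, we obtain the same conclusion for polar actions on complete Ricci-flat manifolds of any dimension (Theorem~\ref{thm:polar}). We do not know whether Theorems~\ref{thm:compact} and~\ref{thm:abelian} have unrestricted Ricci-flat analogues; the precise questions are stated at the end.

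\medskip
Manifolds and acting groups are connected, and actions are effective. A solvable group is \emph{split-solvable} if each $\ad X$ has real eigenvalues; nilpotent groups are examples. We identify elements of the Lie algebra with the Killing fields they generate. This changes the sign of the bracket, which will be immaterial. We write $\Delta=\operatorname{div}\operatorname{grad}$.

\section{Killing fields and singular orbits}
In this section we collect three standard facts on Killing fields, and use the first to exclude singular orbits in the split-solvable case.

\begin{lemma}\label{lemma:isotropy}
Let $\lie g$ be a Lie algebra of Killing fields. If $X\in\lie g$ has a zero, then $\ad X$ is semisimple with imaginary eigenvalues. In particular, $X$ is central if these eigenvalues are real.
\end{lemma}
\begin{proof}
Suppose $X_x=0$. The map $A\mapsto(A_x,(\nabla A)_x)$ embeds $\lie g$ in $T_xM\oplus\lie{so}(T_xM)$, equivariantly with respect to the flow of $X$. This flow acts orthogonally on the target.
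\end{proof}

\begin{lemma}\label{lemma:bochner}
Let $X_1,\dots,X_k$ be Killing fields on a Ricci-flat manifold, and set $u=\sum|X_i|^2$. Then $\Delta u=2\sum|\nabla X_i|^2$, and $\Delta\log u\geq0$ where $u>0$. In particular, if $u$ is constant the $X_i$ are parallel.
\end{lemma}
\begin{proof}
The identity is Bochner's formula. Since $\nabla X_i$ is skew-symmetric, its operator norm is at most $|\nabla X_i|/\sqrt2$. Hence
\[|du|^2\leq 2u\sum|\nabla X_i|^2=u\Delta u.\qedhere\]
\end{proof}

\begin{lemma}\label{lemma:typeR}
Let $\lie g$ be a Lie algebra of Killing fields on a complete Ricci-flat manifold. Then each $\ad X$ has imaginary eigenvalues. In particular, $\lie g$ is unimodular; it is compact if it is semisimple, and nilpotent if it is split-solvable.
\end{lemma}
\begin{proof}
A connected Lie group whose Haar measure has polynomial growth has only imaginary adjoint eigenvalues \cite{Guivarch,Jenkins}. So it suffices to check that the identity component of the isometry group has polynomial growth.

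Let $U$ be a compact neighbourhood of the identity and fix $o\in M$. Then $U^ko\subset B(o,Ck)$. Choose a maximal $F\subset U^k$ such that the points $\gamma o$, $\gamma\in F$, have mutual distances at least one. By Bishop's inequality, $F$ has $O(k^{\dim M})$ elements. Moreover, $U^k$ is covered by the left translates under $F$ of the compact set $\{\gamma\mid d(\gamma o,o)\leq1\}$.
\end{proof}

The next result needs neither completeness nor integrability. It extends \cite[Theorem 25]{Conti} and the corresponding results of \cite[Section 4]{BCFG}. The facts on stabilizers used in the proof appear in \cite[Section 3]{BCFG}.

\begin{proposition}\label{prop:singular}
A proper cohomogeneity one action of a split-solvable group which preserves an $\SU(m)$-, $\mathrm G_2$- or $\mathrm{Spin}(7)$-structure has no singular orbits.
\end{proposition}
\begin{proof}
Suppose the normal space $V$ to the orbit through $x$ has dimension at least two. The identity component of the stabilizer is transitive on the unit sphere of $V$. By Lemma~\ref{lemma:isotropy} it is a central torus, so $\dim V=2$.

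A non-zero $X$ in its Lie algebra is central, and therefore vanishes along the orbit. So $(\nabla X)_x$ has rank two, and acts invertibly on spinors. On the other hand, $(\nabla X)_x$ lies in the Lie algebra of the structure group, which annihilates a non-zero spinor.
\end{proof}

\begin{remark}
The maps $(z_1,z_2,z_3)\mapsto(e^{i\theta}z_1+a,\,e^{-i\theta}z_2,\,z_3+b)$ form a five-dimensional solvable group preserving the flat $\SU(3)$-structure on $\C^3$. It acts with cohomogeneity one, and $\{z_2=0\}$ is a singular orbit. So the proposition fails for general solvable groups.
\end{remark}

\section{Ricci-flat generalized cylinders}
In this section we remove the Euclidean factor and write down the equations on what remains. We call a pair $(M,G)$ \emph{reduced} if:
\begin{itemize}
\item $M$ is complete, simply connected and Ricci-flat, and contains no line;
\item $G$ is a closed group of isometries with orbit space $[0,\infty)$;
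\item the orbit over $0$ has codimension at least two.
\end{itemize}
Such an $M$ has no non-zero parallel vector field.

\begin{lemma}\label{lemma:reduction}
Suppose a Lie group acts isometrically on a complete Ricci-flat manifold, with an orbit of codimension at most one. Write the universal cover as $\R^k\times M$, where $M$ contains no line, and let $G$ be the closure of the connected group of isometries induced on $M$. Then either $M$ is a point or $(M,G)$ is reduced.
\end{lemma}
\begin{proof}
By \cite{CheegerGromoll}, the decomposition exists and isometries respect it. So $G$ is well defined and has an orbit of codimension at most one. Suppose $M$ is not a point.

If $M$ were compact, its Killing fields would be parallel, hence zero. Then $M$ would be a compact simply connected curve, which is absurd. A non-compact complete manifold with a cocompact isometry group contains a line. Thus $M/G$ is non-compact, and it is $\R$ or $[0,\infty)$ (see \cite{Alekseevsky}).

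In the first case, a geodesic normal to the orbits is a line. In the second case, if the orbit over $0$ were a hypersurface, it would be one-sided and $M$ would have a connected double cover.
\end{proof}

Let $(M,G)$ be reduced. Fix a unit speed geodesic $c(t)$, $t\geq0$, leaving the singular orbit orthogonally at $o=c(0)$, and put $O_t=G\,c(t)$. For $t>0$ the stabilizer $H$ of $c(t)$ is independent of $t$. The complement of $O_0$ is $G/H\times(0,\infty)$, with metric $g_t+dt^2$.

Define $L$ by $g_t'=2g_t(L\cdot,\cdot)$, and let $v(t)$ be the volume density of $g_t$ relative to $g_1$. Then $\tr L=v'/v$, and $v\to0$ as $t\to0$. The Ricci-flat condition gives (see \cite{EschenburgWang})
\begin{equation}\label{eqn:ricci}
(vL)'=v\Ric_t,\qquad (v'/v)'=-|L|^2,\qquad \scal_t=(v'/v)^2-|L|^2,
\end{equation}
where $\Ric_t$ and $\scal_t$ are the Ricci endomorphism and scalar curvature of $g_t$. An invariant smooth function $u$ on $M$ satisfies
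\begin{equation}\label{eqn:laplacian}
v\Delta u=(vu')',\qquad \lim_{t\to0}vu'=0.
\end{equation}
In particular, invariant harmonic functions are constant.

\section{Solvable groups}
This section is devoted to the main theorem. The action is not assumed to be proper or locally free.

\begin{theorem}\label{thm:main}
If a solvable Lie group acts isometrically on a complete Ricci-flat manifold with an orbit of codimension at most one, then the manifold is flat.
\end{theorem}

The proof uses three lemmas. The first says that on a solvable group the scalar curvature controls the adjoint representation. Its starting point is a classical formula for the scalar curvature (see \cite{Jensen}).

\begin{lemma}\label{lemma:adjoint}
Let $S$ be a unimodular solvable Lie group with Killing form $B$, endowed with a left-invariant metric of scalar curvature $-\sigma$. Then $\sigma\geq0$. If $\gamma\in S$ is joined to the identity by a path of length $\ell$, then
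\[|\Ad(\gamma^{-1})A|\leq e^{7\ell\sqrt\sigma}\bigl(|A|+\ell\,|B(A,A)|^{1/2}\bigr),\qquad A\in\lie s.\]
\end{lemma}
\begin{proof}
Let $\lie n$ be the nilradical, so that $[\lie s,\lie s]\subset\lie n\subset\ker B$, and let $\lie a=\lie n^\perp$. For $a\in\lie a$, set $D_a=\ad a|_{\lie n}$, and denote its symmetric part by $D_a^+$. Since $B(a,a)=\tr D_a^2$, we have
\begin{equation}\label{eqn:D}
|D_a|^2+B(a,a)=2|D_a^+|^2.
\end{equation}
In an orthonormal basis of $\lie s$, $\sigma=\frac14\sum|[e_i,e_j]|^2+\frac12\sum B(e_i,e_i)$; see \cite[7.39]{Besse}. Using orthonormal bases $n_i$ of $\lie n$ and $a_i$ of $\lie a$, this becomes
\[\sigma=\frac14\sum_{i,j}|[n_i,n_j]|^2+\frac14\sum_{i,j}|[a_i,a_j]|^2+\sum_i|D_{a_i}^+|^2.\]
Thus $\sigma\geq0$ and $|D_a^+|\leq\sqrt\sigma\,|a|$. Moreover, $|[x,y]|\leq2\sqrt\sigma\,|x||y|$ whenever $x,y$ are both in $\lie n$ or both in $\lie a$.

Let $\gamma(r)$ be the path, parametrized by arc length from the identity. Put $w=\gamma^{-1}\gamma'$ and $y=\Ad(\gamma^{-1})A$. Then $y'=-[w,y]$ lies in $\lie n$, so $y_{\lie a}\equiv A$ modulo $\lie n$. Writing $b=|B(A,A)|^{1/2}$, equation \eqref{eqn:D} gives $|D_{y_{\lie a}}|\leq\sqrt{2\sigma}\,|y|+b$. Therefore
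\begin{align*}
|y|\,|y|'&=-\bigl\langle [w_{\lie n},y_{\lie n}]+[w_{\lie a},y_{\lie a}]+D^+_{w_{\lie a}}y_{\lie n}-D_{y_{\lie a}}w_{\lie n},\,y_{\lie n}\bigr\rangle\\
&\leq(7\sqrt\sigma\,|y|+b)\,|y|,
\end{align*}
and the estimate follows by integration.
\end{proof}

For the rest of the section, $(M,G)$ is a reduced pair with $G$ solvable; we must show that no such pair exists.

An element of $\lie h\cap[\lie g,\lie g]$ is $\ad$-nilpotent, so it is central by Lemma~\ref{lemma:isotropy}. It vanishes along $c$, hence everywhere. We can therefore choose an ideal $\lie s\supset[\lie g,\lie g]$ with $\lie g=\lie s\oplus\lie h$. The corresponding simply connected group $S$ acts on $M$, and $\gamma\mapsto\gamma c(t)$ is a covering $S\to O_t$ for $t>0$. We regard $g_t$ as a left-invariant metric on $S$, and $L$ as an endomorphism of $\lie s$.

For $A\in\lie s$, write $|A|_t$ for the length of the Killing field $A$ at $c(t)$. Then
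\begin{equation}\label{eqn:equivariance}
|A|(\gamma c(t))=|\Ad(\gamma^{-1})A|_t,\qquad\gamma\in S.
\end{equation}
Set $\sigma(t)=-\scal_t$, which is non-negative by Lemmas~\ref{lemma:typeR} and~\ref{lemma:adjoint}.

\begin{lemma}\label{lemma:growth}
The function $v$ is concave and non-decreasing, and $\int_1^\infty v\sigma\,dt$ is finite. For $t\geq1$ and $A\in\lie s$,
\[v(t)\leq t,\qquad |A|_t\leq2t\,|A|_1.\]
Moreover, $\int_{t/2}^{2t}|L|\leq\sqrt3$ for all $t>0$.
\end{lemma}
\begin{proof}
By \eqref{eqn:ricci}, $v''=-\sigma v\leq0$. Since $v$ is positive on $(0,\infty)$, we obtain $0\leq v'/v\leq1/t$. Hence $v(t)\leq t$ for $t\geq1$, and $\int_1^\infty v\sigma\leq v'(1)$.

Integrating the second equation of \eqref{eqn:ricci} by parts,
\[\int_1^Tt|L|^2\,dt=-\Bigl[\frac{tv'}v\Bigr]_1^T+\log v(T)\leq1+\log T.\]
For $A\neq0$ we have $(\log|A|_t)'\leq|L|\leq\frac12(t|L|^2+1/t)$, so $|A|_T\leq\sqrt e\,T|A|_1$.

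Finally, $\int_{t/2}^{2t}|L|^2\leq(v'/v)(t/2)\leq2/t$, and the last claim follows from the Cauchy--Schwarz inequality.
\end{proof}

The third lemma exploits the presence of the singular orbit. We denote by $d_t$ the intrinsic distance on $O_t$.

\begin{lemma}\label{lemma:distance}
For each $X\in\lie s$ there is a constant $C$ such that
\[d_t\bigl(c(t),\exp(sX)c(t)\bigr)\leq Ct,\qquad 0\leq s\leq t,\quad t>0.\]
\end{lemma}
\begin{proof}
Consider the arc $\{\exp(sX)c(t)\mid0\leq s\leq t\}$. Since
\[d(\exp(sX)c(t),\exp(sX)o)=t,\qquad d(\exp(sX)o,o)\leq s|X_o|,\]
it lies in the closed ball of $M$ with centre $o$ and radius $(1+|X_o|)t$. By the Bishop--Gromov inequality, this ball is covered by $N$ open balls of radius $t/8$, with $N$ independent of $t$.

Two points of the arc in the same small ball are joined by a geodesic of $M$ of length less than $t/4$. This geodesic stays in $G/H\times(t/2,2t)$. By the last claim of Lemma~\ref{lemma:growth}, its projection to $O_t$ has length at most $e^{\sqrt3}t/4$. As the arc is connected, its $d_t$-diameter is at most $Ne^{\sqrt3}t/4$.
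\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The closure of a solvable group is solvable. By Lemma~\ref{lemma:reduction}, it therefore suffices to derive a contradiction in the above setting. We distinguish two cases.

\emph{i}) Suppose $\lie s$ is abelian. The orbits are flat, so \eqref{eqn:ricci} shows that $v=t$ and $tL$ is constant. Its eigenvalues satisfy $\sum p_i=1=\sum p_i^2$. The corresponding eigenvectors have $|X_i|_t=t^{p_i}|X_i|_1$, and boundedness near $o$ forces $p_i\geq0$. Hence one $p_i$ equals one and the others are zero.

If $\dim\lie s>1$, we obtain a non-zero Killing field of constant length, which is parallel by Lemma~\ref{lemma:bochner}. If $\dim\lie s=1$, then $M$ is the Euclidean plane. Both are impossible for a reduced pair.

\emph{ii}) Suppose $\lie s$ is not abelian, and let $\lie n$ be its nilradical. The ideal $[\lie s,\lie n]$ is non-zero, since otherwise $\lie s$ would be nilpotent and equal to its central ideal $\lie n$. By Lie's theorem, $[\lie s,\lie n]\otimes\C$ contains a common eigenvector $W_1+iW_2$ of $\ad\lie s$. Its eigenvalues are imaginary by Lemma~\ref{lemma:typeR}. So by \eqref{eqn:equivariance},
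\[u=|W_1|^2+|W_2|^2\]
is a function of $t$, positive for $t>0$.

We first bound $u$ from below. By Lemma~\ref{lemma:bochner}, $u$ is subharmonic and non-constant. So \eqref{eqn:laplacian} gives $u'(t_0)>0$ for some $t_0\geq1$. Since $\log u$ is subharmonic as well, $vu'/u$ is non-decreasing, and there is $\epsilon>0$ with
\begin{equation}\label{eqn:flux}
vu'/u\geq\epsilon,\qquad t\geq t_0.
\end{equation}
As $v\leq t$, it follows that $u(t)\to\infty$.

Next we find a sequence of orbits with small curvature. Since $u'/u\leq2|L|$, equations \eqref{eqn:ricci} and \eqref{eqn:flux} give
\[(v')^2+v^2\sigma=v^2|L|^2\geq\epsilon^2/4.\]
If $v'$ tended to zero, we would have $v\sigma\geq\epsilon^2/(8t)$ for large $t$, contradicting Lemma~\ref{lemma:growth}. By concavity, $v\geq\delta t$ for some $\delta>0$. Hence $\int_1^\infty t\sigma\,dt<\infty$, and there is a sequence $t_j\to\infty$ with
\[t_j^2\,\sigma(t_j)\leq1.\]

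Now fix $A\in\lie s$ and $X\in\lie n$, and let $t=t_j\geq1$ and $0\leq s\leq t$. By Lemma~\ref{lemma:distance} and path lifting, $\exp(sX)c(t)=\gamma c(t)$ for some $\gamma\in S$ at $g_t$-distance at most $Ct$ from the identity. By \eqref{eqn:equivariance} and Lemmas~\ref{lemma:adjoint} and~\ref{lemma:growth},
\[|e^{-s\ad X}A|_t=|\Ad(\gamma^{-1})A|_t\leq e^{7C}\bigl(2t|A|_1+Ct\,|B(A,A)|^{1/2}\bigr)=C't,\]
where $C'$ does not depend on $j$ or $s$.

Since $\ad X$ is nilpotent, $\tau\mapsto t^{-1}e^{-\tau t\ad X}A$ is a polynomial of degree at most $\dim\lie s$. Its $g_t$-norm is at most $C'$ on $[0,1]$. Its derivative at zero, which is $-[X,A]$, is therefore bounded in terms of $C'$ and $\dim\lie s$. Thus $|[X,A]|_{t_j}$ is bounded independently of $j$.

Since $W_1$ and $W_2$ are sums of such brackets, $u(t_j)$ is bounded. This contradicts $u\to\infty$.
\end{proof}

\section{Arbitrary groups in dimension six}
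In this section we return to integrable $\SU(3)$-structures and drop solvability. We denote by $J$ the complex structure, by $\omega=\langle J\cdot,\cdot\rangle$ the K\"ahler form, and by $\Psi$ the parallel complex volume form.

If a vector field $X$ preserves the structure, then $\nabla X$ takes values in $\su(3)$. In particular, $X\hook\omega$ is both closed and coclosed. We shall also use a consequence of Cartan's formula: if $X,Y,Z$ preserve a closed form $\eta$, then
\begin{equation}\label{eqn:cartan}
\begin{aligned}
d(Y\hook X\hook\eta)&=[Y,X]\hook\eta,\\
d(Z\hook Y\hook X\hook\eta)&=[Z,Y]\hook X\hook\eta+Y\hook[Z,X]\hook\eta-Z\hook[Y,X]\hook\eta.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:compact}
Let $M$ be a complete six-manifold with an integrable $\SU(3)$-structure, preserved by a Lie group $G$ with an orbit of codimension one. Then either the universal cover of $M$ splits off a line, or $G$ is compact and locally isomorphic to $\SU(3)$ or $\SU(2)\times\SU(2)$.
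\end{theorem}

Both groups occur, for Calabi's metric on the canonical bundle of $\mathbb{CP}^2$ and Stenzel's metric on $T^*S^3$ respectively. The proof reduces to two special cases. In both lemmas below, $(M,G)$ is reduced and $G$ preserves an integrable $\SU(3)$-structure.

\begin{lemma}\label{lemma:product}
No subalgebra of $\lie g$ isomorphic to $\su(2)\oplus\R^2$ is transitive on the principal orbits.
\end{lemma}
\begin{proof}
Suppose $\lie k$ is such a subalgebra, and let $X,Y$ be a basis of its centre.

We claim that a closed and coclosed $\lie k$-invariant one-form $\beta$ with $\beta(X)=0=\beta(Y)$ is zero. Indeed, $\beta=df$ with $f$ harmonic. For $A\in\lie k$ the function $Af=\beta(A)$ is constant. So $A\mapsto Af$ vanishes on $[\lie k,\lie k]=\su(2)$, and hence on $\lie k$. Thus $f$ is invariant, and it is constant by \eqref{eqn:laplacian}.

By \eqref{eqn:cartan}, $\omega(X,Y)$ is constant. It is non-zero, since otherwise the claim would give $X\hook\omega=0$. In particular $X$ has no zeros. The claim also applies to the closed holomorphic form $\Psi(X,Y,\cdot)$, which must vanish. Hence $Y=aX+bJX$, where $a+ib$ is an invariant holomorphic function, and so a constant.

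Now $\omega(X,Y)=b|X|^2$ shows that $|X|$ is constant. Therefore $X$ is parallel, which is impossible.
\end{proof}

\begin{lemma}\label{lemma:semidirect}
If $\dim\lie h=1$, then $\lie g$ is not isomorphic to the Lie algebra $\su(2)\ltimes\R^3$ of Euclidean motions.
\end{lemma}
\begin{proof}
Suppose it is, and let $X_1,X_2,X_3$ be a basis of the radical $\lie r=\R^3$. As $\lie g$ has trivial centre, Lemma~\ref{lemma:isotropy} shows that the $X_i$ are independent at every point. Restricting the metric to them gives a map $\Phi(x)\colon\lie r\to\lie r^*$ for each $x\in M$.

By \eqref{eqn:cartan}, $\omega(X_i,X_j)$ and $\Psi(X_1,X_2,X_3)$ are constant. The former constants define an $\su(2)$-invariant two-form on $\R^3$, so they vanish. Thus the $X_i$ span Lagrangian subspaces. It follows that $\det\Phi$ is a fixed multiple of $|\Psi(X_1,X_2,X_3)|^2$, and so it is constant.

The fields $X_i,JX_i$ form a commuting frame. We can therefore define $y\colon M\to\lie r$ and $\mu\colon M\to\lie r^*$, both vanishing at $o$, by
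\[dy(X_i)=0,\qquad dy(JX_i)=X_i,\qquad d\langle\mu,X_i\rangle=X_i\hook\omega.\]
Then $d\mu=\Phi\,dy$.

The stabilizer algebra $\lie k$ of $o$ properly contains $\lie h$ and embeds in $\lie g/\lie r$. Hence $\lie k\cong\su(2)$, and $y$ and $\mu$ are $\lie k$-equivariant. We identify $\lie r^*$ with $\lie r$ by the $\lie k$-invariant product $\Phi(o)$, so that $\det\Phi=1$.

The algebra $\lie h$ acts on $\lie r$ by rotations about a unit vector $e$. Hence along $c$ we have $y=\rho(t)e$ and $\mu=m(t)e$. Moreover, $\Phi$ has an eigenvalue $p(t)$ on $e$ and an eigenvalue $q(t)$ on $e^\perp$, with $pq^2=1$. Evaluating $d\mu=\Phi\,dy$ on $c'$ and on elements of $\lie k$ gives
\[m'=p\rho',\qquad m=q\rho.\]
Therefore $m^2m'=\rho^2\rho'$, and $m=\rho$ since both vanish at $t=0$. Also $\rho'$ never vanishes, because $c'$ is orthogonal to the $X_i$. Thus $p=q=1$.

The invariant function $\tr\Phi$ is then constant, and the $X_i$ are parallel by Lemma~\ref{lemma:bochner}. This is impossible.
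\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Suppose the universal cover contains no line. By Lemma~\ref{lemma:reduction}, passing to the universal cover and to the closure of the group gives a reduced pair, which we still denote by $(M,G)$.

The group $H$ fixes $c'$ and $Jc'$. So $\lie h$ is a subalgebra of $\su(2)$, acting in the standard way on $\lie g/\lie h=\R\oplus\C^2$. Thus $\dim\lie h$ is $0$, $1$ or $3$, and $\dim\lie g$ is $5$, $6$ or $8$ accordingly.

Let $\lie g=\lie l\ltimes\lie r$ be a Levi decomposition. By Lemma~\ref{lemma:typeR}, $\lie l$ is compact. By Theorem~\ref{thm:main}, $\lie r$ is not transitive on principal orbits; in particular $\lie l\neq0$. Assume for a contradiction that $\lie r\neq0$.

\emph{i}) If $\lie h=0$, then $\lie l=\su(2)$ and $\dim\lie r=2$. So $\lie l$ acts trivially on $\lie r$, and $\lie r$ is abelian by Lemma~\ref{lemma:typeR}. This contradicts Lemma~\ref{lemma:product}.

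\emph{ii}) If $\dim\lie h=1$, then $\lie l=\su(2)$ and $\dim\lie r=3$. If $\lie l$ acts non-trivially on $\lie r$, then $\lie r$ is irreducible, hence abelian. This contradicts Lemma~\ref{lemma:semidirect}.

Otherwise $\lie g=\su(2)\oplus\lie r$. Let $(A_1,A_2)$ generate $\lie h$. Its adjoint action is semisimple of rank four, so $\ad A_2$ is semisimple of rank at least two on $\lie r$. It follows that the nilpotent ideal $[\lie r,\lie r]$ is isomorphic to $\R^2$ and does not contain $A_2$. The ideal $\su(2)\oplus[\lie r,\lie r]$ is then complementary to $\lie h$, contradicting Lemma~\ref{lemma:product}.

\emph{iii}) If $\lie h=\su(2)$, then $\lie h\cap\lie r=0$, so $\lie r$ is an $\lie h$-submodule of $\R\oplus\C^2$. It has dimension $1$ or $4$, since it is not transitive. But no semisimple Lie algebra has dimension $7$ or $4$.

Thus $\lie g$ is compact semisimple, and by dimension it is $\su(2)\oplus\su(2)$ or $\su(3)$. The Lie algebra of a dense connected subgroup of $G$ contains $[\lie g,\lie g]=\lie g$. So the original group has the same Lie algebra, and is compact.
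\end{proof}

\section{Higher cohomogeneity}
In this section we remove the cohomogeneity one hypothesis. Flatness can no longer be expected, as one sees from the torus actions on Calabi's and Stenzel's metrics. What remains true is that the group must be abelian.

\begin{theorem}\label{thm:abelian}
Let $M$ be a complete six-manifold with an integrable $\SU(3)$-structure. Every split-solvable Lie group acting on $M$ and preserving the structure is abelian. In particular, this holds for nilpotent groups.
\end{theorem}

We may assume that $M$ is simply connected. By Lemma~\ref{lemma:typeR}, the Lie algebra is nilpotent. If it is not abelian, choose $Y$ in the second term of the ascending central series but not in the centre. We then obtain independent vector fields preserving the structure such that
\begin{equation}\label{eqn:heisenberg}
[X,Y]=Z,\qquad[X,Z]=0=[Y,Z].
\end{equation}

The following lemma combines a refined Kato inequality with a volume counting argument due to Anderson \cite{Anderson}.

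\begin{lemma}\label{lemma:parabolic}
In this situation, there is no smooth function $\zeta\colon M\to\R$ with $Z\zeta=1$.
\end{lemma}
\begin{proof}
Suppose $\zeta$ exists. The simply connected Heisenberg group acts on $M$. Let $\Lambda$ be its lattice consisting of the elements $\exp(xX)\exp(yY)\exp(zZ)$ with $x,y,z$ integers. Fix $o\in M$.

Consider the elements of $\Lambda$ that move $o$ by at most a given distance. They form a relatively compact set of isometries, so their adjoint actions are bounded. This bounds $x$ and $y$. Then $\exp(zZ)o$ stays in a bounded set, and $\zeta(\exp(zZ)o)=\zeta(o)+z$ bounds $z$. So $\Lambda$ acts properly discontinuously; being torsion-free, it acts freely.

For a fixed finite generating set and $R\geq1$, at least $cR^4$ elements of $\Lambda$ have word length at most $R$. Intersect $B(o,R)$ with the Dirichlet domain centred at $o$. The translates of this set by those elements are disjoint and lie in $B(o,CR)$, which has volume $O(R^6)$. Hence the ball of radius $R$ about the image of $o$ in $\Lambda\backslash M$ has volume $O(R^2)$. By a theorem of Cheng and Yau \cite{ChengYau}, every positive superharmonic function on a complete manifold with such volume growth is constant.

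The function $f=|Z|$ is positive and $\Lambda$-invariant. The eigenvalues of $\nabla Z\in\su(3)$ are $\pm i\lambda_j$, with $\lambda_1+\lambda_2+\lambda_3=0$. Therefore
\[f\Delta f+|df|^2=|\nabla Z|^2=2\sum\lambda_j^2\geq3\max\lambda_j^2\geq3|df|^2.\]
This means that $1/f$ is superharmonic. So $f$ is constant, and $Z$ is parallel by Lemma~\ref{lemma:bochner}. But \eqref{eqn:heisenberg} and the Killing equation give
\[|Z|^2=\langle\nabla_XY-\nabla_YX,Z\rangle=2\langle\nabla_XZ,Y\rangle=0,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Assume \eqref{eqn:heisenberg}. By \eqref{eqn:cartan}, the functions
\[\omega(X,Z),\qquad\omega(Y,Z),\qquad\Psi(X,Y,Z)\]
are constant. We first show that all three vanish.

If $\omega(X,Z)\neq0$, a multiple of a primitive of $X\hook\omega$ contradicts Lemma~\ref{lemma:parabolic}. The same applies to $\omega(Y,Z)$.

If $\Psi(X,Y,Z)\neq0$, then $X,Y,Z$ is a holomorphic frame. The dual holomorphic coframe satisfies $d\xi^1=0=d\xi^2$ and $d\xi^3=-\xi^1\wedge\xi^2$. Writing $\xi^1=d\alpha$, we see that $\xi^3+\alpha\xi^2$ is closed and takes the value one on $Z$. The real part of its primitive contradicts Lemma~\ref{lemma:parabolic}.

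Now consider $u=\omega(X,Y)$. By \eqref{eqn:cartan}, $du=-Z\hook\omega$, so $u$ is harmonic and non-constant. At a zero of $u$, both $\omega$ and $\Psi$ vanish on the span of $X,Y,Z$. Since $\Psi$ is non-zero on any Lagrangian subspace, the three vectors are linearly dependent there. By Lemma~\ref{lemma:isotropy}, a linear combination of them which has a zero is a multiple of $Z$.

Thus $\{u=0\}$ is contained in the zero set of $Z$. This set has codimension at least two, so it does not disconnect $M$. It follows that $u$ does not change sign. By Yau's Liouville theorem \cite{Yau}, a non-negative harmonic function on a complete manifold of non-negative Ricci curvature is constant. This is a contradiction.
\end{proof}

Our last result holds in every dimension. Its hypothesis is satisfied by polar actions, and in particular by actions of cohomogeneity one. The proof uses Lauret's description of the Ricci tensor of a nilmanifold as a moment map \cite{Lauret}. The idea of combining this description with the vertical Ricci equation is used for cocompact actions by B\"ohm and Lafuente \cite{BohmLafuente}.

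\begin{theorem}\label{thm:polar}
Let a split-solvable group $G$ act isometrically on a complete Ricci-flat manifold. Suppose that the distribution orthogonal to the orbits is integrable on the open set $M'$ where they have maximal dimension. Then $G$ is abelian.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lemma:typeR} and~\ref{lemma:isotropy}, $\lie g$ is nilpotent and each stabilizer algebra $\lie g_x$ is central. Suppose $\lie g$ is not abelian, and set $m=\dim\lie g$, $n=\dim M$.

We first describe the action near a point $x$. In normal coordinates, $\lie g_x$ acts by commuting skew-symmetric matrices. Let $E$ be their common kernel; the fields in $\lie g_x$ take values in $E^\perp$. Fix a complement $\lie m$ of $\lie g_x$, with a norm $\|\cdot\|$. Evaluation at $x$ maps $\lie m$ injectively into $E$, because $\lie g_x$ is central. Taking $E$-components, we find $c>0$ such that near $x$
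\begin{equation}\label{eqn:transverse}
|Y+Z|\geq c\|Y\|,\qquad Y\in\lie m,\ Z\in\lie g_x.
\end{equation}
So nearby stabilizer algebras lie in $\lie g_x$. They are trivial at points with a non-zero component in each weight space of $E^\perp$. Thus the action is locally free on $M'$, and $M\setminus M'$ is locally contained in a finite union of submanifolds of codimension at least two.

Each $y\in M'$ defines an inner product $\Gamma_y$ on $\lie g$. Let $\nu\in\Lambda^2\lie g^*\otimes\lie g$ be the Lie bracket, and define an invariant function on $M'$ by
\[f(y)=|\nu|^2_{\Gamma_y}=\sum_{i,j}|[e_i,e_j]|^2,\]
where $e_i$ is a $\Gamma_y$-orthonormal basis. Brackets only depend on $\lie m$-components. So by \eqref{eqn:transverse}, $f$ is bounded near every point of $M$.

Let $\Sigma$ be a leaf of the orthogonal distribution. Locally, the metric is $\Gamma_y+g_\Sigma$ on $G\times\Sigma$. On $\Sigma$, set $L=\frac12\Gamma^{-1}d\Gamma$ and $v=\sqrt{\det\Gamma}$. The Ricci equation in the orbit directions \cite[9.36]{Besse} and the Laplacian of $f$ are
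\[\operatorname{div}_\Sigma(vL)=v\Ric_\Gamma,\qquad v\Delta f=\operatorname{div}_\Sigma(v\,df).\]
Denote by $T\cdot\nu$ the natural action of $T\in\End\lie g$ on $\nu$. In an orthonormal frame of $\Sigma$ we have $\partial_af=2\langle L_a\cdot\nu,\nu\rangle$, with $L_a$ symmetric. Differentiating again,
\[\Delta f=2\langle\Ric_\Gamma\cdot\,\nu,\nu\rangle+4\sum_a|L_a\cdot\nu|^2.\]
Since $\lie g$ is nilpotent, $\tr\Ric_\Gamma=-f/4$, and $\langle T\cdot\nu,\nu\rangle=4\tr(\Ric_\Gamma T)$ for symmetric $T$ \cite{Lauret}. Hence
\[\Delta f\geq8|\Ric_\Gamma|^2\geq\frac{f^2}{2m}.\]

We conclude with a standard argument of Keller--Osserman type. Multiply by $f^{n-1}\phi^2$, where $\phi$ is Lipschitz with compact support in $M'$. Integrating by parts and completing the square gives
\[\int f^{n+1}\phi^2\leq2m\int f^n|d\phi|^2.\]
The set $M\setminus M'$ has zero capacity and $f$ is locally bounded. So, using logarithmic cut-offs, this inequality extends to all Lipschitz $\phi$ with compact support in $M$.

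Take $\phi=\eta^{n+1}$, where $\eta=1$ on $B(o,R)$, $\eta=0$ outside $B(o,2R)$, and $|d\eta|\leq1/R$. By the inequalities of H\"older and Bishop,
\[\int f^{n+1}\eta^{2n+2}\leq C\int|d\eta|^{2n+2}\leq C'R^{-n-2}.\]
Letting $R\to\infty$ gives $f=0$, a contradiction.
\end{proof}

\begin{remark}
Completeness is essential in Theorems~\ref{thm:main}, \ref{thm:compact}, \ref{thm:abelian} and~\ref{thm:polar}, as the metrics of \cite{Conti} show. In Theorem~\ref{thm:polar}, Ricci-flatness cannot be weakened to non-negative Ricci curvature, by Wei's examples \cite{Wei}.
\end{remark}

\begin{remark}
Two questions are left open. If a complete, simply connected Ricci-flat manifold without lines has cohomogeneity one, is its isometry group compact, in any dimension? And is every connected nilpotent group of isometries of a complete Ricci-flat manifold abelian, with no condition on the holonomy or the action?
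\end{remark}

\end{document}
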